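\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title[Parity biases for partitions into distinct parts]{A short proof of the asymptotics of parity biases for partitions into distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many partitions of $n$ into distinct parts have more parts in one residue class modulo $N$ than in another? Bringmann, Man, Rolen, and Storzer found a two-term asymptotic formula by analyzing an $N$-fold Nahm-type sum. We give a short, self-contained proof of their formula, with the same error term and for all values of the parameters. It uses one Cauchy integral of an infinite product in two variables, arranged so that there is only one major arc. The proof also puts the second term in closed form for every $N$.
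\end{abstract}
\maketitle

\section{Introduction and statement of results}

The parts of a partition favor some residue classes over others. Kim, Kim, and Lovejoy \cite{KKL} showed that for $n\ge3$ the partitions of $n$ with more odd than even parts outnumber those with more even than odd parts. They conjectured the same for partitions into distinct parts if $n\ge20$, and this was proved combinatorially in \cite{BBDMS}. For distinct parts the two counts have the same main term, as follows from work of Dartyge and Szalay \cite{DS} (see the discussion in \cite{Man}). Measuring the bias therefore requires a second term. This term was found, for an arbitrary modulus, by Bringmann, Man, Rolen, and Storzer \cite{BMRS}. Our purpose is to give a simpler proof of their theorem.

Fix integers $N\ge2$, $K\ge0$, and $1\le\alpha,\beta\le N$ with $\alpha\ne\beta$. Let $d_{\alpha,\beta;N}^{[K]}(n)$ count the partitions of $n$ into distinct parts, all exceeding $K$, in which the class $\alpha$ modulo $N$ contains more parts than the class $\beta$. Let $e_j$ be the number of integers $1\le k\le K$ with $k\equiv j\pmod N$, and put
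\[
H(\bm\ell):=\sum_{j=1}^N\left(\frac{\ell_j^2}{2}+\left(\frac jN-\frac12+e_j\right)\ell_j\right).
\]
We write $[\ell]_m$ for the representative of $\ell$ modulo $m$ in $\{1,\dots,m\}$.

\begin{thm}[{\cite[Theorem 1.1]{BMRS}}]\label{thm:main}
As $n\to\infty$,
\begin{multline*}
d_{\alpha,\beta;N}^{[K]}(n)=\frac{e^{\pi\sqrt{\frac n3}}}{2^{K+3}\cdot3^{\frac14}N^{N-1}n^{\frac34}}\\
\times\sum_{\substack{\bm\ell\in(\Z/N\Z)^N\\ NH(\bm\ell)\equiv n\ (\mathrm{mod}\,N)}}
\left(1+\frac{N^2-2N[\ell_\alpha-\ell_\beta]_N+\beta-\alpha+N(e_\beta-e_\alpha)}{2\cdot3^{\frac14}\sqrt N\,n^{\frac14}}+O\left(\frac1{\sqrt n}\right)\right).
\end{multline*}
\end{thm}

Our argument leads directly to an equivalent formula with no sum over $\bm\ell$. Let $a:=\alpha+Ne_\alpha$ and $b:=\beta+Ne_\beta$ be the least integers exceeding $K$ in the two classes, and set
\[
g:=\begin{cases}
3&\text{if $N=3$ and $\{\alpha,\beta\}=\{1,2\}$},\\
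2&\text{if $N=4$ and $\{\alpha,\beta\}=\{1,3\}$},\\
1&\text{otherwise}.
\end{cases}
\]

\begin{thm}\label{thm:closed}
As $n\to\infty$,
\[
d_{\alpha,\beta;N}^{[K]}(n)=\frac{e^{\pi\sqrt{\frac n3}}}{2^{K+3}\cdot3^{\frac14}n^{\frac34}}
\left(1+\frac{b-a+N\left(g-2[\alpha n]_g\right)}{2\cdot3^{\frac14}\sqrt N\,n^{\frac14}}+O\left(\frac1{\sqrt n}\right)\right).
\]
\end{thm}

For $N=2$ and $N\ge5$ this is \cite[Theorem 1.2]{BMRS}. Interchanging $\alpha$ and $\beta$ and subtracting gives the size of the bias.

\begin{cor}\label{cor:bias}
As $n\to\infty$,
\[
d_{\alpha,\beta;N}^{[K]}(n)-d_{\beta,\alpha;N}^{[K]}(n)
=\frac{e^{\pi\sqrt{\frac n3}}}{2^{K+3}\sqrt{3N}\,n}\left(b-a+N\left([\beta n]_g-[\alpha n]_g\right)+O\left(n^{-\frac14}\right)\right).
\]
\end{cor}

The proof in \cite{BMRS} starts from an $N$-fold Nahm-type sum, which is split into $N^N$ pieces. It requires two different expansions of the summands, a bound for the summands far from the saddle point, and Euler--Maclaurin summation in each of the $N$ indices. It also yields an expansion to all orders, which we do not consider here. Building on the same estimates, Man \cite{Man} treated, for $K=0$, partitions in which one class leads by at least a constant times $n^{1/4}$. These are the only earlier derivations of the second term that we know. For $K=0$ and $\alpha+\beta=N$, Schlosser and Zhou \cite{SZ} obtained the main term from the Jacobi triple product and a Tauberian theorem.

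We do not expand the generating function as a sum. Instead, we record the difference between the two numbers of parts by a second variable in Euler's product, and we select its positive values by a contour integral. The size of a partition determines this difference modulo $g$, so the new variable need only run over $\frac1g$ of a period. This leaves a single major arc, on which the midpoint rule is accurate enough. The two terms of Theorem \ref{thm:closed} then appear as half a residue and a Gaussian integral. The minor arc is handled by summing a geometric series.

\begin{rmk}
The general techniques are classical. Hwang \cite{Hwang}, for example, applies the saddle point method in two variables to the number of parts of a partition. Our contour integral is the inversion formula for tails of lattice distributions used in statistics by Daniels \cite{Daniels} and, for conditional distributions, by Skovgaard \cite{Skovgaard}. Bounding a partition product by a trigonometric sum goes back at least to Roth and Szekeres \cite{RS}. Recently, Li and Zhao \cite{LZ} used Fourier analysis of the analogous two-variable product to find the limit law of the same difference for unrestricted partitions. No result from the papers cited above is needed in what follows.
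\end{rmk}

Section \ref{sec:prelim} contains the integral formula. We estimate the product on the major arc in Section \ref{sec:major} and on the minor arc in Section \ref{sec:minor}. Both theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:examples} gives examples.

\section*{Notation}

Throughout, $n$ is sufficiently large, and implied constants depend only on $N$ and $K$.
\begin{itemize}
\item We let $\chi(k):=1$ if $k\equiv\alpha\pmod N$, $\chi(k):=-1$ if $k\equiv\beta\pmod N$, and $\chi(k):=0$ otherwise.
\item For a partition $\lambda$, we write $|\lambda|$ for its size and $D(\lambda)$ for the sum of $\chi(k)$ over its parts $k$.
\item We set $r:=[\alpha n]_g$, $\e:=\frac{\pi}{\sqrt{12n}}$, and $M:=n\e=\frac{\pi^2}{12\e}$, so that $2M=\pi\sqrt{\frac n3}$.
\item The variables of integration are $w=\sqrt\e+i\theta$ and $z=\e(1+iy)$, where $|\theta|\le\frac\pi g$ and $|y|\le\frac\pi\e$. The \emph{major arc} is the part of this rectangle with $|\theta|\le\e^{\frac14}$ and $|y|\le1$. The \emph{minor arc} is the rest.
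\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We begin by explaining the role of $g$.

\begin{lem}\label{lem:g}
Let $m_k:=\chi(k)-k\chi(1)$. Then $\gcd(m_2,\dots,m_{N+1})=g$. Moreover, every partition $\lambda$ of $n$ satisfies $D(\lambda)\equiv n\chi(1)\equiv r\pmod g$.
\end{lem}

\begin{proof}
Call the greatest common divisor $h$. Since $m_1=0$, $m_{N+1}=-N\chi(1)$, and $m_{k+N}=m_k+m_{N+1}$, it divides every $m_k$. Suppose that $h\ne1$. Then $\chi(1)=\pm1$, as otherwise $m_\alpha=1$. Hence $h\mid N$ and $\chi(k)\equiv\pm k\pmod h$, so $\chi(k)\ne0$ exactly if $h\nmid k$. Counting such $k$ modulo $N$ gives $(h-1)\frac Nh=2$. Thus either $N=h=3$ and $\{\alpha,\beta\}=\{1,2\}$, or $N=4$, $h=2$, and $\{\alpha,\beta\}=\{1,3\}$. Conversely, in these two cases all $m_k$ are divisible by $3$ and by $2$, respectively. So $h=g$ in every case.

For the second claim, sum $\chi(k)\equiv k\chi(1)\pmod g$ over the parts of $\lambda$, and note from the definition of $g$ that $\chi(1)\equiv\alpha\pmod g$.
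\end{proof}

With $\lambda$ running over the partitions into distinct parts exceeding $K$, define
\[
F(w,z):=\sum_\lambda e^{D(\lambda)w-|\lambda|z}=\prod_{k>K}\left(1+e^{\chi(k)w-kz}\right),\qquad
J(w):=g\sum_{j\ge0}e^{-(r+gj)w}=\frac{g\,e^{(\frac g2-r)w}}{2\sinh\left(\frac{gw}2\right)}.
\]

\begin{lem}\label{lem:cauchy}
We have
\[
d_{\alpha,\beta;N}^{[K]}(n)=\frac1{(2\pi i)^2}\int_{\e-\pi i}^{\e+\pi i}\int_{\sqrt\e-\frac{\pi i}g}^{\sqrt\e+\frac{\pi i}g}F(w,z)J(w)e^{nz}\,dw\,dz.
\]
\end{lem}

\begin{proof}
Both series converge absolutely and uniformly, so we may integrate term by term. The integral over $z$ selects the $\lambda$ with $|\lambda|=n$. For these, $D(\lambda)-r-gj$ is a multiple of $g$ by Lemma \ref{lem:g}. So the integral over $w$ selects, with weight one, the terms with $D(\lambda)=r+gj$. As $1\le r\le g$, such a $j\ge0$ exists if and only if $D(\lambda)>0$.
\end{proof}

We also use the midpoint rule. If $p\colon[0,\infty)\to\C$ is smooth and $p,p''$ decay exponentially, then
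\begin{equation}\label{eq:midpoint}
\Bigg|\int_0^\infty p(u)\,du-\sum_{j\ge0}p\left(j+\tfrac12\right)\Bigg|\le\frac18\int_0^\infty|p''(u)|\,du.
\end{equation}
Indeed, two integrations by parts show that the difference equals $\frac12\int_0^\infty\operatorname{dist}(u,\Z)^2p''(u)\,du$.

\section{An asymptotic formula for the product}\label{sec:major}

On the major arc we have $|z|\asymp\e$ and
\begin{equation}\label{eq:sizes}
\e\le|w|^2\le\frac{|w|^4}{\e}\le4.
\end{equation}
This allows us to collect all errors in one term.

\begin{prp}\label{prp:major}
On the major arc,
\[
F(w,z)=2^{-K-\frac12}\exp\left(\frac{\pi^2}{12z}+\frac{w^2}{2Nz}+\frac{(b-a)w}{2N}+O\left(\frac{|w|^4}{\e}\right)\right).
\]
\end{prp}

\begin{proof}
In the sector $|\im(s)|\le\re(s)+1$ we have $\re(1+e^{-s})>0$. Thus $f(s):=\Log(1+e^{-s})$ is holomorphic there, and $f(s),f''(s)\ll e^{-\re(s)}$. By Cauchy's Theorem, $L(s):=\int_s^\infty f(u)\,du$ may be taken along any ray in the sector. From $L(0)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m^2}$ and the Taylor series of $f$ we get, as $s\to0$,
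\begin{equation}\label{eq:L}
L(s)=\frac{\pi^2}{12}-\log(2)s+\frac{s^2}4-\frac{s^3}{24}+O\left(|s|^4\right).
\end{equation}

For $K<k\le K+N$, put $s_k:=(k-\frac N2)z-\chi(k)w$. Then $s_k\ll|w|\ll\e^{\frac14}$, so the ray $s_k+uNz$ ($u\ge0$) lies in the sector. We apply \eqref{eq:midpoint} to $p(u)=f(s_k+uNz)$, for which $p''(u)\ll\e^2e^{-uN\e}$. This shows that a logarithm of $F(w,z)$ is
\begin{equation}\label{eq:logF}
\sum_{k=K+1}^{K+N}\sum_{j\ge0}f\left(s_k+\left(j+\tfrac12\right)Nz\right)=\frac1{Nz}\sum_{k=K+1}^{K+N}L(s_k)+O(\e).
\end{equation}
In this range of $k$, the only non-zero values of $\chi$ are $\chi(a)=1$ and $\chi(b)=-1$. Since $z\ll|w|^2$, it follows that
\[
\sum_ks_k=N\left(K+\tfrac12\right)z,\qquad
\sum_ks_k^2=2w^2+2(b-a)wz+O\left(|w|^4\right),\qquad
\sum_ks_k^3=O\left(|w|^4\right).
\]
Inserting \eqref{eq:L} and these three sums into \eqref{eq:logF} gives the claim.
\end{proof}

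\section{Error estimates}\label{sec:minor}

One bound covers the whole minor arc.

\begin{prp}\label{prp:minor}
There is a constant $c>0$ such that $F(w,z)\ll e^{M-c/\sqrt\e}$ on the minor arc.
\end{prp}

\begin{proof}
Write the $k$-th factor of $F$ as $1+\rho_ke^{i\psi_k}$, where $\rho_k:=e^{\chi(k)\sqrt\e-k\e}$ and $\psi_k:=\chi(k)\theta-k\e y$. Since $\frac12e^{-k\e}\le\rho_k\le2$, we have
\[
\frac{\left|1+\rho_ke^{i\psi_k}\right|^2}{(1+\rho_k)^2}=1-\frac{2\rho_k(1-\cos\psi_k)}{(1+\rho_k)^2}\le\exp\left(-\frac{e^{-k\e}(1-\cos\psi_k)}9\right).
\]
We multiply over $k>K$ and use $F(\sqrt\e,\e)\ll e^M$, which follows from Proposition \ref{prp:major}. This gives
\[
F(w,z)\ll e^{M-\frac S{18}},\qquad\text{where}\quad S:=\sum_{k\ge1}e^{-k\e}(1-\cos\psi_k),
\]
because the terms with $k\le K$ add at most $2K$ to $S$. Put $\eta:=\sqrt{\e S}$. We need to show that $\eta\gg\e^{\frac14}$, and so we may assume that $\eta$ is less than a small constant. As $|\theta|+|y|>\e^{\frac14}$ on the minor arc, it is enough to prove that $\theta\ll\eta$ and $y\ll\eta$.

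Let $1\le k\le N+1$. Keeping only the terms of $S$ with indices $k,k+N,k+2N,\dots$ and summing the geometric series, we obtain
\[
S\ge\frac{e^{-k\e}}{1-e^{-N\e}}\left(1-\re(W_k)\right),\qquad\text{where}\quad
W_k:=\frac{e^{i\psi_k}}{1+\omega},\quad\omega:=\frac{1-e^{-iN\e y}}{e^{N\e}-1}.
\]
Since $\re(\omega)\ge0$, we have $|1+\omega|^2\ge1+|\omega|^2$, and therefore
\[
|1-W_k|^2+\frac{|\omega|^2}{1+|\omega|^2}\le|1-W_k|^2+1-|W_k|^2=2\left(1-\re(W_k)\right)\ll\eta^2.
\]
Hence $\omega\ll\eta$ and $e^{i\psi_k}=W_k(1+\omega)=1+O(\eta)$.

Now $\psi_k-k\psi_1=m_k\theta$, and by Lemma \ref{lem:g} a fixed integral linear combination of $m_2,\dots,m_{N+1}$ equals $g$. Thus $e^{ig\theta}=1+O(\eta)$, and $|g\theta|\le\pi$ forces $\theta\ll\eta$. Next, $e^{i\e y}=e^{i\chi(1)\theta-i\psi_1}=1+O(\eta)$ and $|\e y|\le\pi$ give $\e y\ll\eta$. In particular $|N\e y|\le\pi$, so that
\[
|y|\ll\frac{\left|1-e^{-iN\e y}\right|}{\e}\ll|\omega|\ll\eta.\qedhere
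\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:closed}}\label{sec:proof}

It remains to evaluate the integral in Lemma \ref{lem:cauchy}.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We have $|J(w)|\le J(\sqrt\e)\ll\e^{-\frac12}$ and $|e^{nz}|=e^M$. So by Proposition \ref{prp:minor} the minor arc contributes $O(\e^3e^{2M})$.

On the major arc, $J(w)=\frac1w\exp((\frac g2-r)w+O(|w|^2))$. Thus Proposition \ref{prp:major} and \eqref{eq:sizes} give
\begin{equation}\label{eq:integrand}
2^{K+\frac12}e^{-\frac{\pi^2}{12z}}F(w,z)J(w)=e^{\frac{w^2}{2Nz}}\left(\frac1w+\kappa+O\left(\frac{|w|^3}{\e}\right)\right),\qquad
\kappa:=\frac{b-a}{2N}+\frac g2-r.
\end{equation}
Note that $\kappa$ is bounded.

We first integrate \eqref{eq:integrand} over $w$, for fixed $|y|\le1$. Write $w=\sqrt\e(1+iv)$. Using $2vy\le\frac{v^2}2+2y^2$, we find for all $v\in\R$ that
\[
\re\left(\frac{w^2}z\right)=\frac{1-v^2+2vy}{1+y^2}\le2-\frac{v^2}4.
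\]
Hence the error term in \eqref{eq:integrand} contributes $\ll\e\int_\R(1+v^2)^{\frac32}e^{-\frac{v^2}{8N}}dv\ll\e$. By the same bound, extending the integral of the other two terms from $|v|\le\e^{-\frac14}$ to $v\in\R$ costs $O(\e)$. On the full line we have
\[
\frac1{2\pi i}\int_{\re(w)=\sqrt\e}e^{\frac{w^2}{2Nz}}\,\frac{dw}w=\frac12,\qquad
\frac1{2\pi i}\int_{\re(w)=\sqrt\e}e^{\frac{w^2}{2Nz}}\,dw=\sqrt{\frac{Nz}{2\pi}}.
\]
The second formula is the Gaussian integral. For the first, moving the line to $\re(w)=-\sqrt\e$ subtracts the residue $1$, and it also reverses the sign, as one sees from $w\mapsto-w$. Since $\sqrt z=\sqrt\e+O(\sqrt\e|y|)=\sqrt\e+O(\e+y^2)$, the integral of \eqref{eq:integrand} against $\frac{dw}{2\pi i}$ is
\[
A+O\left(\e+y^2\right),\qquad\text{where}\quad A:=\frac12+\kappa\sqrt{\frac{N\e}{2\pi}}.
\]

Next we integrate over $z$. From $\frac{\pi^2}{12z}+nz=2M-\frac{My^2}{1+iy}$ we obtain
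\begin{equation}\label{eq:laplace}
d_{\alpha,\beta;N}^{[K]}(n)=\frac{\e e^{2M}}{2^{K+\frac32}\pi}\left(\int_{-1}^1e^{-\frac{My^2}{1+iy}}\left(A+O\left(\e+y^2\right)\right)dy+O\left(\e^2\right)\right).
\end{equation}
For $|y|\le1$, both $-\frac{My^2}{1+iy}$ and $-My^2$ have real part at most $-\frac{My^2}2$, and their difference is $iMy^3+O(My^4)$. So Taylor's Theorem gives
\[
e^{-\frac{My^2}{1+iy}}=e^{-My^2}\left(1+iMy^3\right)+O\left(\left(My^4+M^2y^6\right)e^{-\frac{My^2}2}\right).
\]
The odd term integrates to zero, and $\int_\R y^{2j}e^{-\frac{My^2}2}dy\ll M^{-j-\frac12}$ for $0\le j\le3$. As $M\asymp\frac1\e$, the expression in large parentheses in \eqref{eq:laplace} equals $\sqrt{\frac\pi M}(A+O(\e))$. The theorem now follows from
\[
\frac{\e e^{2M}}{2^{K+\frac32}\pi}\sqrt{\frac\pi M}=\frac{e^{\pi\sqrt{\frac n3}}}{2^{K+2}\cdot3^{\frac14}n^{\frac34}},\qquad
2A=1+\frac{b-a+N(g-2r)}{2\cdot3^{\frac14}\sqrt N\,n^{\frac14}}.\qedhere
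\]
\end{proof}

Passing to Theorem \ref{thm:main} only requires computing an average.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have
\[
NH(\bm\ell)=\sum_{j=1}^N\left(N\binom{\ell_j}2+(j+Ne_j)\ell_j\right)\equiv\sum_{j=1}^Nj\ell_j\pmod N.
\]
So the condition $NH(\bm\ell)\equiv n\pmod N$ leaves $\ell_2,\dots,\ell_N$ free and determines $\ell_1$. The sum therefore has $N^{N-1}$ terms, and for each of them
\[
\ell_\alpha-\ell_\beta=\sum_{j=1}^N\chi(j)\ell_j\equiv n\chi(1)+\sum_{j=2}^Nm_j\ell_j\pmod N.
\]
Since $g\mid N$ and $N\mid m_{N+1}$, Lemma \ref{lem:g} gives $\gcd(m_2,\dots,m_N,N)=g$. Thus the last sum defines a homomorphism from $(\Z/N\Z)^{N-1}$ onto $g\Z/N\Z$. As $n\chi(1)\equiv r\pmod g$, it follows that $[\ell_\alpha-\ell_\beta]_N$ is equidistributed over $r,r+g,\dots,r+N-g$. The average of $N^2-2N[\ell_\alpha-\ell_\beta]_N$ is then
\[
N^2-2N\left(r+\frac{N-g}2\right)=N(g-2r).
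\]
Finally, $\beta-\alpha+N(e_\beta-e_\alpha)=b-a$. So the formula to be proved is that of Theorem \ref{thm:closed}.
\end{proof}

\section{Examples}\label{sec:examples}

We specialize Corollary \ref{cor:bias} to the three smallest moduli.

\begin{example}
For $N=2$ and $(\alpha,\beta)=(1,2)$ we have $g=1$ and $b-a=(-1)^K$. Hence
\[
d_{1,2;2}^{[K]}(n)-d_{2,1;2}^{[K]}(n)=\frac{e^{\pi\sqrt{\frac n3}}}{2^{K+3}\sqrt6\,n}\left((-1)^K+O\left(n^{-\frac14}\right)\right).
\]
For $N=3$, $K=0$, and $(\alpha,\beta)=(1,2)$, the coefficient of $\frac1ne^{\pi\sqrt{n/3}}$ is $\frac1{24}(1+3([2n]_3-[n]_3))$. It equals $\frac1{24}$, $\frac16$, and $-\frac1{12}$ for $n\equiv0$, $1$, and $2\pmod3$, respectively. These formulas recover the two corollaries in the introduction of \cite{BMRS}.
\end{example}

\begin{example}
For $N=4$, the second term in Theorem \ref{thm:closed} depends on the residue class of $n$ only if $\{\alpha,\beta\}=\{1,3\}$, and then only on the parity of $n$. Since $[n]_2=[3n]_2$, this dependence cancels in Corollary \ref{cor:bias}.
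\end{example}

\end{document}
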